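\documentclass{amsart}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\BN}{{\mathbb{N}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\Si}{{\Sigma}}
\newcommand{\fm}{{\mathfrak{m}}}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[State sums for the skein module of $\Sigma_g\times S^1$]{State sums for the skein module of the product of a surface and a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using quantum invariants at roots of unity, Gilmer and Masbaum proved that the Kauffman bracket skein module of $\Sigma_g\times S^1$ over $\BQ(A)$ has dimension at least $2^{2g+1}+2g-1$. We give a short elementary proof by means of finite state sums on link diagrams.
\end{abstract}

\maketitle

\section{Introduction}

Skein modules were introduced by Przytycki \cite{P} and Turaev \cite{T1} in order to carry the Kauffman bracket \cite{K} from $S^3$ to other $3$-manifolds. We work over the field $F=\BQ(A)$. If $M$ is an oriented $3$-manifold, the $F$-vector space $K(M)$ has a generator for each isotopy class of unoriented framed links in $M$, the empty link included, and the relations
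\[
L_\times=A\,L_0+A^{-1}L_\infty,\qquad L\sqcup O=\delta L,\qquad\text{where }\delta=-A^2-A^{-2}.
\]
The links $L_\times$, $L_0$, $L_\infty$ agree outside a ball. Inside it, $L_\times$ has a crossing whose upper strand runs from southwest to northeast, $L_0$ has two vertical arcs, and $L_\infty$ has two horizontal arcs. The knot $O$ is a zero-framed unknot in a ball disjoint from $L$.

Let $\Si_g$ be the closed connected oriented surface of genus $g\ge0$. The dimension of $K(\Si_g\times S^1)$ is $1$ for $g=0$ (Hoste and Przytycki \cite{HP}) and $9$ for $g=1$ (Carrega \cite{C} and Gilmer \cite{G}). The general lower bound is due to Gilmer and Masbaum \cite{GM}.

\begin{thm}\label{main}
For every $g\ge 0$, we have $\dim K(\Si_g\times S^1)\ge 2^{2g+1}+2g-1$.
\end{thm}

The proof in \cite{GM}, which is the only one we know of in the literature, evaluates skeins by the $\mathrm{SO}(3)$ Witten-Reshetikhin-Turaev invariants at infinitely many roots of unity. It uses an analytic continuation argument, a surgery computation, and a study of the Verlinde polynomials by means of Bernoulli numbers. Detcherry and Wolff \cite{DW} later proved the opposite inequality. They suggested that the lower bound might be reproved by finding explicit formulas and checking them under Reidemeister moves.

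We give such a proof. It takes place over $\BQ(A)$ and needs no quantum invariants. Its one outside ingredient is the Reidemeister theorem for links in $\Si_g\times S^1$, due to Dabkowski and Mroczkowski \cite{DM}. The skeins we test, and the use of the mod $2$ homology grading, are as in \cite{GM}.

Our weights are not new. Up to normalization and a formal shift of the colors, they are the simplest weights in the shadow state sum of Kirillov and Reshetikhin \cite{KR} and Turaev \cite{T2}, which is related to the height models of Andrews, Baxter and Forrester \cite{ABF} and Pasquier \cite{Pa}. Away from roots of unity that sum is in general infinite. For links in a thickened surface it was studied as a series by Frohman and Kania-Bartoszynska \cite{FK}, following \cite{BFK}. What we add is three ways of getting a \emph{finite} invariant sum from these weights.

\section{Three state sums}\label{sums}

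Write $\Si=\Si_g$ and $S^1=[0,1]/(0\sim1)$. Following \cite{DM}, we draw a generic link in $\Si\times S^1$ by projecting it to $\Si$. At a crossing, the upper strand is the one with the larger coordinate in $(0,1)$. Each point where the link meets $\Si\times\{0\}$ is marked by an arrow along the strand, pointing the way in which the $S^1$-coordinate increases. The framing is given by the $S^1$-direction.

A diagram $C$ without crossings is called a \emph{multicurve}. Its link has mod $2$ homology class
\[
([C],\varepsilon)\in H_1(\Si;\BZ/2)\oplus\BZ/2=H_1(\Si\times S^1;\BZ/2),
\]
where $\varepsilon$ is the parity of the number of arrows. The components of $\Si\setminus C$ are the \emph{regions} of $C$.

Let $x$ be a new variable. For $a\in\BZ$, put
\[
v_a=(-1)^a\,(A^{2a}x-A^{-2a}x^{-1}),\qquad \theta_a=A^{a^2}x^a .
\]
We use two graphs, whose vertices we call \emph{heights}.
\begin{itemize}
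\item In the graph $\BZ$, the neighbors of $a$ are $a-1$ and $a+1$.
\item In the graph $\BN=\{0,1,2,\dots\}$ the rule is the same, except that the neighbors of $0$ are $0$ and $1$. When working with $\BN$ we always set $x=A$.
\end{itemize}
In both cases every $v_a$ is non-zero.

A $\BZ$-\emph{state} or $\BN$-\emph{state} of $C$ is a function $h$ from the regions to the heights such that the heights on the two sides of each component of $C$ are neighbors. Its \emph{weight} is
\[
W(C,h)=\prod_{\text{regions }R}v_{h(R)}^{\chi(R)}\ \prod_{\text{arrows }\alpha}\frac{\theta_{h(\text{left of }\alpha)}}{\theta_{h(\text{right of }\alpha)}}~.
\]
We call a state \emph{grounded} if it takes the value $0$.

Let $\fm\subset F(x)$ be the $F$-subspace of rational functions which are regular and equal to zero at $x=1$. Let $\CT:F(x)\to F$ be the coefficient of $x^0$ in the Laurent expansion at $x=0$. Define
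\begin{align*}
\Phi(C)&=\sum_{\text{grounded $\BZ$-states }h}W(C,h)&&\in F(x)/\fm,\\
\Psi(C)&=\sum_{\text{$\BZ$-states $h$ up to translation}}\CT W(C,h)&&\in F,\\
\Theta(C)&=\sum_{\text{$\BN$-states }h}W(C,h)&&\in F\qquad\text{if }[C]\ne0,
\end{align*}
and put $\Theta(C)=0$ if $[C]=0$.

These definitions make sense. Since $\Si$ is connected, two heights in a state differ by at most the number of components of $C$. So there are finitely many grounded states, and finitely many $\BZ$-states up to translation. If $[C]\neq0$, every $\BN$-state is grounded, for otherwise $C$ would bound the union of the regions of odd height. Finally, we have
\[
v_{a+1}(x)=-v_a(A^2x),\qquad \theta_{a+1}(x)=Ax\,\theta_a(A^2x),\qquad \sum_R\chi(R)=2-2g .
\]
Hence $W(C,h+1)$ is obtained from $W(C,h)$ by substituting $A^2x$ for $x$, and the two have the same constant term.

\begin{thm}\label{inv}
There are $F$-linear maps on $K(\Si\times S^1)$ whose values on multicurves are given by $\Phi$, $\Psi$ and $\Theta$.
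\end{thm}

This is proved in \S\ref{moves}. We denote the linear maps by the same letters.

\section{Proof of Theorem~\ref{main}}\label{proof}

The skein relations preserve the mod $2$ homology class of a link, so
\[
K(\Si\times S^1)=\bigoplus_{(c,\varepsilon)}K_{(c,\varepsilon)},\qquad c\in H_1(\Si;\BZ/2),\quad\varepsilon\in\BZ/2 .
\]
We treat the cases $c\ne0$ and $c=0$ in turn.

\begin{lem}\label{horiz}
If $c\ne0$, then $K_{(c,0)}$ and $K_{(c,1)}$ are both non-zero.
\end{lem}

\begin{proof}
Represent $c$ by a non-separating simple closed curve $\gamma$, and give $\gamma$ either no arrow or one arrow. There is a single region, which lies on both sides of $\gamma$. So the only $\BN$-state has height $0$, and $\Theta(\gamma)=(A-A^{-1})^{2-2g}\ne0$.
\end{proof}

For $k\ge0$, let $C_k$ be the boundary of $k$ disjoint disks in $\Si$, with one counterclockwise arrow on each circle. Up to framing, this link consists of $k$ fibers $*\times S^1$. Its class lies in $K_{(0,k\bmod 2)}$. To a polynomial $f(z)=\sum_kf_kz^k\in F[z]$ we associate the skein and the rational function
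\[
[f]=\sum_k f_k\,(-A^3)^{-k}\,C_k,\qquad \widehat f=\frac{f(x+x^{-1})}{(x-x^{-1})^{2g-2}}~.
\]

\begin{lem}\label{values}
We have $\Phi([f])=\widehat f \bmod\fm$ and $\Psi([f])=\CT\widehat f$.
\end{lem}

\begin{proof}
Consider the $\BZ$-states of $C_k$ in which the region outside the disks has height $0$. Each disk independently has height $1$ or $-1$. Since $\theta_0=1$ and $v_1\theta_1+v_{-1}\theta_{-1}=-A^3(x^2-x^{-2})$, the total weight of these states is
\[
v_0^{2-2g-k}\,(v_1\theta_1+v_{-1}\theta_{-1})^k=(-A^3)^k\,\frac{(x+x^{-1})^k}{(x-x^{-1})^{2g-2}}~.
\]
These states represent each translation class once, which gives the formula for $\Psi$. In any other grounded state, the regions of height $0$ are disks. Its weight then lies in $\fm$, because $v_0$ vanishes at $x=1$ and no other $v_a$ does. This gives the formula for $\Phi$.
\end{proof}

\begin{lem}\label{vert}
The skeins $C_0,C_1,\dots,C_{2g}$ are linearly independent.
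\end{lem}

\begin{proof}
Suppose $[f]=0$ with $\deg f\le 2g$. By the grading, we may assume that $f$ is even or odd. Applying $\Phi$, we see that $f(x+x^{-1})$ vanishes at $x=1$ to order at least $2g-1$. As $x+x^{-1}-2=(x-1)^2/x$, it follows that $(z-2)^g$ divides $f$. By parity, so does $(z+2)^g$. Therefore $f=\lambda(z^2-4)^g$ for some $\lambda\in F$, and $\widehat f=\lambda(x-x^{-1})^2$. Now $0=\Psi([f])=-2\lambda$, so $f=0$.
\end{proof}

Lemmas~\ref{horiz} and~\ref{vert} give
\[
\dim K(\Si\times S^1)\ \ge\ 2(2^{2g}-1)+(2g+1)\ =\ 2^{2g+1}+2g-1,
\]
which is Theorem~\ref{main}. \qed

\section{Reidemeister moves and the proof of Theorem~\ref{inv}}\label{moves}

The following general position statement is from \cite[\S2]{DM}, which treats all orientable surfaces. We use it in the framed form given in \cite[Prop.~2.1]{DW}.

\begin{prop}\label{reid}
Every framed link in $\Si\times S^1$ is isotopic to one given by a diagram. Two diagrams give isotopic framed links if and only if they are related by isotopies of $\Si$ and the following moves:
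\begin{itemize}
\item the usual Reidemeister moves $R_1'$, $R_2$, $R_3$ for framed links;
\item $R_4$: two consecutive opposite arrows on a strand cancel;
\item $R_5$: an arrow slides through a crossing and the crossing is switched, so that the strand with the arrow is on top when the arrow points away from the crossing, and underneath when the arrow points towards it.
\end{itemize}
\end{prop}

\begin{figure}[h]
\begin{tikzpicture}[scale=.85,>=stealth]
\foreach \p in {0,3.4,7.4,10.8}{
 \draw[dotted] (\p,0) circle (1);
 \node at (\p,1.22) {$n$}; \node at (\p,-1.22) {$s$};
 \node at (\p+1.22,0) {$e$}; \node at (\p-1.25,0) {$w$};}
\begin{scope}[thick]
 \draw (-.71,-.71)--(.71,.71);
 \draw[->] (.3,.3)--(.56,.56);
 \draw (.71,-.71)--(.12,-.12) (-.12,.12)--(-.71,.71);
\end{scope}
\begin{scope}[thick,shift={(3.4,0)}]
 \draw (.71,-.71)--(-.71,.71);
 \draw (-.71,-.71)--(-.12,-.12) (.12,.12)--(.71,.71);
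 \draw[->] (-.65,-.65)--(-.38,-.38);
\end{scope}
\begin{scope}[thick,shift={(7.4,0)}]
 \draw (-.71,-.71) to[out=45,in=-45] (-.71,.71);
 \draw (.71,-.71) to[out=135,in=-135] (.71,.71);
\end{scope}
\begin{scope}[thick,shift={(10.8,0)}]
 \draw (-.71,.71) to[out=-45,in=-135] (.71,.71);
 \draw (-.71,-.71) to[out=45,in=135] (.71,-.71);
\end{scope}
\node at (0,-1.85) {$D$}; \node at (3.4,-1.85) {$D'$};
\node at (7.4,-1.85) {$V$}; \node at (10.8,-1.85) {$H$};
\end{tikzpicture}
\caption{The two sides $D$, $D'$ of the move $R_5$, and the two smoothings of the crossing (drawn without the arrow).}\label{fig}
\end{figure}

We need three identities among the weights.

\begin{lem}\label{ident}
In either graph, if $a$ and $a'$ are the two neighbors of $b$, then
\begin{align}
v_a+v_{a'}&=\delta\,v_b,\label{i1}\\
\theta_a\theta_{a'}&=A^2\theta_b^2,\label{i2}\\
\theta_b^2\,(Av_a+A^{-1}v_b)&=\theta_a^2\,(Av_b+A^{-1}v_a).\label{i3}
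\end{align}
\end{lem}

\begin{proof}
For the graph $\BZ$, the first two are immediate. The third is symmetric in $a$ and $b$, so we may take $a=b+1$. With $y=A^{2b}x$, we have $\theta_a=Ay\,\theta_b$ and
\[
Av_a+A^{-1}v_b=(-1)^b(A^{-1}-A^3)\,y,\qquad Av_b+A^{-1}v_a=(-1)^b(A^{-3}-A)\,y^{-1},
\]
which gives \eqref{i3}. The identities for $\BN$ follow, because $v_{-1}=v_0$ and $\theta_{-1}=\theta_0$ when $x=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inv}]
Extend $\Phi$, $\Psi$ and $\Theta$ to all diagrams by expanding each crossing according to the Kauffman relation. Suppose we know that adding a trivial circle multiplies them by $\delta$. Kauffman's argument \cite{K} then gives invariance under $R_1'$, $R_2$ and $R_3$. Invariance under $R_4$ is clear, since the factors of the two arrows are inverse to each other. If invariance under $R_5$ also holds, then by Proposition~\ref{reid} we have invariants of framed links which satisfy both skein relations.

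So two things remain to be checked, and in both we may assume that all other crossings have been smoothed. Each check takes place in a disk $\Delta\subset\Si$ and does not change the class $[C]$. For $\Psi$, we fix a point outside $\Delta$ and off the diagram, and sum over the states which have height $0$ at that point.

\smallskip
\noindent\emph{Adding a trivial circle.} Let $O$ be the boundary, without arrows, of a disk $\Delta$ contained in a region $R$ of $C$. A state $h$ of $C$ with $h(R)=b$ extends to $C\sqcup O$ in two ways, by giving $\Delta$ a height $a$ which is a neighbor of $b$. The extension has weight
\[
W(C,h)\,v_a/v_b .
\]
By \eqref{i1}, the two weights add up to $\delta\,W(C,h)$. This settles the cases of $\Psi$ and $\Theta$.

For $\Phi$, it accounts for the extensions of grounded states. But a state $h$ which is not grounded also has a grounded extension if $b=\pm1$, namely the one with $a=0$. In that case $W(C,h)/v_b$ is regular at $x=1$, since it does not involve $v_0$. So the weight of this extension lies in $\fm$, and $\Phi(C\sqcup O)=\delta\,\Phi(C)$.

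\smallskip
\noindent\emph{The move $R_5$.} Choose coordinates on $\Delta$ so that the two diagrams are $D$ and $D'$ in Figure~\ref{fig}. Then $D$ expands as $A\,V+A^{-1}H$, with an outgoing arrow at the northeast end of both smoothings. Likewise $D'$ expands as $A^{-1}V+A\,H$, with an incoming arrow at the southwest end.

Fix a state of the part of the diagram outside $\Delta$, and let $W_0$ be its weight. These are defined as in \S\ref{sums}, with $\Si$ replaced by the complement of the interior of $\Delta$. Let $n,e,s,w$ be its heights along the four arcs of $\partial\Delta$, as in the figure. Both $n$ and $s$ are neighbors of both $e$ and $w$.

The state extends to $V$ if and only if $n=s$, and the extension is then unique. Two of the three pieces of $\Delta\setminus V$ are glued on along one arc, and do not change Euler characteristics. The middle piece is glued on along two arcs, and multiplies the weight by $v_n^{-1}$. In the same way, the state extends to $H$ if and only if $e=w$, with a factor $v_e^{-1}$. The arrow contributes $\theta_n/\theta_e$ for $D$, and $\theta_w/\theta_s$ for $D'$.

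Every state of a smoothing arises in this way. An extension takes no new heights, so it is grounded exactly when the outside state is. For all three sums it therefore suffices to show that the coefficients of $W_0$ in $D$ and $D'$ agree:
\[
\frac{\theta_n}{\theta_e}\left(A\,\frac{\mathbf 1_{n=s}}{v_n}+A^{-1}\frac{\mathbf 1_{e=w}}{v_e}\right)
=\frac{\theta_w}{\theta_s}\left(A^{-1}\frac{\mathbf 1_{n=s}}{v_n}+A\,\frac{\mathbf 1_{e=w}}{v_e}\right).
\]
There are four cases.
\begin{itemize}
\item If $n\ne s$ and $e\ne w$, both sides vanish.
\item If $n=s$ and $e\ne w$, then $e$ and $w$ are the two neighbors of $n$. The equation reads $\theta_e\theta_w=A^2\theta_n^2$, which is \eqref{i2}.
\item If $n\ne s$ and $e=w$, it reads $\theta_n\theta_s=A^2\theta_e^2$, which is \eqref{i2} again.
\item If $n=s$ and $e=w$, multiplying by $\theta_n\theta_ev_nv_e$ turns it into \eqref{i3} with $b=n$ and $a=e$.
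\end{itemize}
This completes the proof.
\end{proof}

\section{Further comments}

\subsection{Coordinates on the skein module}
By \cite{HP,C,DW}, the inequality in Theorem~\ref{main} is an equality, so the skeins used in \S\ref{proof} form a basis. Our argument then shows that $\Theta$ is injective on $K_{(c,\varepsilon)}$ for $c\ne0$, and that the pair $(\Phi,\Psi)$ is injective on $K_{(0,\varepsilon)}$. Thus the coordinates of any link in this basis can be read off from finite state sums on its diagram. Another explicit linear form on $K(\Si_g\times S^1)$ was found by March\'e and Santharoubane \cite{MS}, from the asymptotics of quantum invariants.

\subsection{Other coefficients}
The proof uses only that $F$ is a field of characteristic different from $2$, and that $A\in F^\times$ is not a root of unity. The bound of Theorem~\ref{main} therefore holds for every such pair $(F,A)$.

\end{document}
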